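\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\avg}{\frac1n\sum_{i=0}^{n-1}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of endpoint localization for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 82B44, 82D60}
\keywords{Directed polymer, endpoint distribution, localization, free energy}

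\begin{abstract}
Bates and Chatterjee proved that the endpoint distribution of a directed polymer in random environment is asymptotically purely atomic, and geometrically localized with positive density, exactly when the temperature is low. Their proof and its later extensions pass through a compactification of a space of measures and a variational problem over invariant laws. We give an elementary proof of both theorems, in every dimension, whose only input from polymer theory is the convergence of the free energy. Pure atomicity follows from one inequality for the growth of the partition function over a long block of time. Geometric localization follows by making the environment favorable in the forward cone of one atom. With small changes, the proof covers arbitrary reference walks under a weaker moment assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Directed polymers in random environment entered physics through the work of Huse and Henley \cite{HH} on domain walls, and probability through that of Imbrie and Spencer \cite{IS}. The model reweights the paths of a random walk by the values they collect from a random space-time field. A basic question is whether this reweighting confines the last vertex of the path to a few sites. Bates and Chatterjee \cite{BC} answered it with two theorems that hold in all dimensions and need no integrability. The purpose of this paper is to prove those theorems by elementary means. In brief:

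\begin{itemize}
\item At low temperature, asymptotically all of the endpoint's mass lies on sites of macroscopic probability, in the Ces\`aro sense. We obtain this from Jensen's inequality and a variance bound, applied over a block of $m$ steps.

\item At low temperature, there is a positive density of times at which all but $\delta$ of the mass lies in a set of bounded diameter. We show that a single macroscopic atom produces this situation, with probability bounded below, a fixed number of steps later.

\item Both properties fail at high temperature. This follows from a known one-step estimate, whose short proof we include.
\end{itemize}

After defining the model, we review earlier work, describe the argument, and state the theorems. Sections \ref{sec:blocks}--\ref{sec:geometric} contain the whole proof. Section \ref{sec:general} is an extension on which nothing else depends.

\subsection{The model}
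Fix $d\ge1$, and let $|\cdot|$ be the $\ell^1$ norm on $\Z^d$. Let $\omega=(\omega_i)_{i\ge0}$ be simple random walk on $\Z^d$ started at the origin, with law $P$ and expectation $E$. The \emph{environment} is a family $(X_{i,x})_{i\ge1,\,x\in\Z^d}$ of i.i.d.\ non-constant random variables with common law $\mathfrak L$. We write $\PP$ and $\EE$ for probability and expectation over the environment, and $\F_n$ for the $\sigma$-algebra generated by the $X_{i,x}$ with $i\le n$. As in \cite{BC}, the \emph{inverse temperature} $\beta\ge0$ is assumed to satisfy
\begin{equation}\label{mgf}
\lambda(\alpha):=\log\EE\, e^{\alpha X_{1,0}}<\infty\qquad\text{for }|\alpha|\le2\beta.
\end{equation}
The \emph{polymer measure} and the \emph{partition function} are
\[
\rho_n(\mathrm d\omega):=\frac1{Z_n}\,e^{\beta\sum_{i=1}^nX_{i,\omega_i}}\,P(\mathrm d\omega),
\qquad
Z_n:=E\,e^{\beta\sum_{i=1}^nX_{i,\omega_i}},
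\]
and the \emph{endpoint distribution} is $f_n(x):=\rho_n(\omega_n=x)$.

Two measures of concentration will be studied. For a probability mass function $f$ on $\Z^d$, the total mass of its \emph{$\eps$-atoms} is
\[
\|f\|_\eps:=\sum_{x\,:\,f(x)>\eps}f(x).
\]
For $\delta\in(0,1)$ and $K\ge0$, we write $f\in\G_{\delta,K}$ if some set of $\ell^1$ diameter at most $K$ has $f$-mass greater than $1-\delta$.

\subsection{An overview of known results}

\subsubsection{The free energy and the two phases}
The following standard theorem is the only fact about polymers that our proofs use. It goes back to \cite{CH,CSY} under stronger moment assumptions.

\begin{known}[{\cite[Theorem 3.1]{V}; see also \cite[Proposition 2.1]{B}}]\label{free_energy}
If $\lambda(\pm\beta)<\infty$, then there is a finite constant $p(\beta)\le\lambda(\beta)$ such that
\[
\lim_{n\to\infty}\frac{\EE\log Z_n}{n}=p(\beta)
\qquad\text{and}\qquad
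\lim_{n\to\infty}\frac{\log Z_n}{n}=p(\beta)\quad\text{a.s.}
\]
\end{known}

The next result serves only to name the two phases.

\begin{known}[{\cite[Theorem 3.2]{CY}; see also \cite[Proposition 2.4]{B}}]
There is $\bc=\bc(\mathfrak L,d)\in[0,\infty]$ such that, for $\beta$ satisfying \eqref{mgf}, $p(\beta)<\lambda(\beta)$ if and only if $\beta>\bc$.
\end{known}

One speaks of \emph{low temperature} when $\beta>\bc$ and of \emph{high temperature} otherwise.

\subsubsection{Localization of the endpoint}
Carmona and Hu \cite{CH} and Comets, Shiga and Yoshida \cite{CSY} showed that at low temperature the Ces\`aro averages of $\max_xf_i(x)$ stay away from zero, and that this characterizes the phase. Vargas \cite{V} asked whether atoms carry all of the mass, and named this property \emph{asymptotic pure atomicity}. He proved it, with convergence in probability, for heavy-tailed environments with $\lambda(\beta)=\infty$.

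Bates and Chatterjee \cite{BC} proved it throughout the low temperature phase under \eqref{mgf}, and also proved geometric localization. Following an idea of Mukherjee and Varadhan \cite{MV}, they embed the $f_i$ in a compact metric space. They then show that the one-step evolution is continuous on that space, and that the empirical law of the $f_i$ approaches the invariant laws that minimize a free energy functional. The same plan has been carried out for general reference walks \cite{B}, for polymers in continuous space \cite{BS}, and for the stochastic heat equation \cite{BM}. We know of no earlier proof of the two theorems that avoids it.

Finer descriptions of the endpoint are available for two integrable models in $d=1$, the log-gamma polymer with boundaries \cite{CN} and the continuum polymer \cite{DZ}. For the different question of localization of the whole path, see \cite{LSWZ} and the references there.

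\subsection{An overview of the argument}
Let $W_n:=Z_n/\EE Z_n$ and $\gamma:=\lambda(\beta)-p(\beta)$.

\subsubsection{Pure atomicity}
Over a block of $m$ steps, $\log W_n$ falls by $m\gamma$ on average. Mass that starts the block spread over sites of small probability samples many independent environments, and contributes almost nothing to this fall. Mass that starts on atoms contributes, per unit of mass, at most as much as a polymer started from one point. That amount is $-\EE\log W_m=m\gamma+o(m)$. If $\gamma>0$, the atoms must therefore hold nearly all the mass.

Both ingredients have precedents. Vargas \cite{V} bounds the expected increment of $\log Z_n$ from below in terms of the mass outside the atoms, and compares the result with the free energy by a martingale law of large numbers. He uses a single step, over which Jensen's inequality loses a constant. The concavity bound over many steps, with diffuse mass given its mean weight, appears for limit objects in the proof of \cite[Lemma 4.8]{BC}. There the gain from the diffuse mass is given up in the next line. Our observation is that if this gain is kept, and Vargas's comparison is made over $m$ steps, then the loss is $o(m)$ and no limit object is needed.

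\subsubsection{Geometric localization}
Suppose $f_i$ has an atom at $x$. With probability bounded below, the environment is favorable at every site that the walk from $x$ can reach in $m$ steps, and then the weight of the atom grows exponentially in $m$. Paths that end farther than $m$ from $x$ never visit those sites, so their total weight is independent of this event and has bounded mean. This is a finite-energy argument of the kind familiar from percolation.

\subsection{Main results}
The following are Theorems 1.1 and 1.2 of \cite{BC}.

\begin{thm}\label{thm:atomic}
Assume \eqref{mgf}.
\begin{itemize}
\item[(a)] If $\beta>\bc$, then every positive sequence $\eps_i\to0$ satisfies
\[
\lim_{n\to\infty}\avg\|f_i\|_{\eps_i}=1\quad\text{a.s.}
\]
\item[(b)] If $0\le\beta\le\bc$, then some deterministic positive sequence $\eps_i\to0$ satisfies
\[
\lim_{n\to\infty}\avg\|f_i\|_{\eps_i}=0\quad\text{a.s.}
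\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:geometric}
Assume \eqref{mgf}, and let $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] If $\beta>\bc$, then there are deterministic $K<\infty$ and $\theta>0$, depending only on $\delta$, $\mathfrak L$, $\beta$ and $d$, such that
\[
\liminf_{n\to\infty}\avg\one_{\{f_i\in\G_{\delta,K}\}}\ge\theta\quad\text{a.s.}
\]
\item[(b)] If $0\le\beta\le\bc$, then for every $K$,
\[
\lim_{n\to\infty}\avg\one_{\{f_i\in\G_{\delta,K}\}}=0\quad\text{a.s.}
\]
\end{itemize}
\end{thm}

Our proof also shows that $K$ can be taken of order $\log(2/\delta)$ in Theorem~\ref{thm:geometric}(a). We neither use nor reprove the results of \cite{BC} that concern the compactification itself, such as the variational formula for $p(\beta)$.

\section{The free energy along blocks of time}\label{sec:blocks}

This section describes the evolution of the polymer over $m$ steps, and restates Theorem \ref{free_energy} as a Ces\`aro limit for a functional of $f_i$.

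\subsection{Definitions}
Let $\xi_{i,x}:=e^{\beta X_{i,x}-\lambda(\beta)}$, and let $\xi$ denote a generic one of these variables, so that $\EE\xi=1$. For $m\ge1$, $x\in\Z^d$, and a probability mass function $f$ on $\Z^d$, define
\[
W_m^x:=E\prod_{k=1}^m\xi_{k,x+\omega_k},\qquad
U_m(f):=\sum_xf(x)W_m^x,\qquad
R_m(f):=\EE\log U_m(f).
\]
Each $W_m^x$ has the law of $W_m=W_m^0$, and has mean $1$. The endpoint distribution of the polymer of length $m$ started from $f$ is
\[
f^{(m)}(y):=\frac1{U_m(f)}\sum_xf(x)\,E\Big[\one_{\{x+\omega_m=y\}}\prod_{k=1}^m\xi_{k,x+\omega_k}\Big].
\]
Splitting paths at time $i$, and using that the environment after time $i$ is independent of $\F_i$, we get the Markov property:
\begin{equation}\label{markov}
\text{given $\F_i$, }\ \Big(\frac{W_{i+m}}{W_i},\,f_{i+m}\Big)\ \text{ has the law of }\ \big(U_m(f),f^{(m)}\big)\ \text{ with $f=f_i$.}
\end{equation}
Since $U_m(f)$ is an average of products of $m$ independent copies of $\xi$, Jensen's inequality gives
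\begin{equation}\label{moments}
\EE\big[U_m(f)^s\big]\le\big(\EE\,\xi^s\big)^m<\infty,\qquad s\in\{\pm1,\pm2\}.
\end{equation}
As $\log^2u\le u+u^{-1}$, it follows that $\EE\log^2U_m(f)$ is bounded uniformly in $f$.

\subsection{A law of large numbers}

\begin{lemma}\label{lln}
Fix $m\ge1$. If $Y_i$ is $\F_{i+m}$-measurable for each $i\ge0$ and $\sup_i\EE Y_i^2<\infty$, then
\[
\lim_{n\to\infty}\avg\big(Y_i-\EE[Y_i\mid\F_i]\big)=0\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Fix $0\le j<m$. The variables $D_k:=Y_{j+km}-\EE[Y_{j+km}\mid\F_{j+km}]$, $k\ge0$, are martingale differences bounded in $L^2$. Hence $\sum_kD_k/(k+1)$ converges almost surely, and Kronecker's lemma gives $N^{-1}\sum_{k<N}D_k\to0$. Now sum over $j$.
\end{proof}

\begin{prop}\label{balance}
For every $m\ge1$,
\[
\lim_{n\to\infty}\avg R_m(f_i)=-m\gamma\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
Let $Y_i:=\log(W_{i+m}/W_i)$. By \eqref{markov} and \eqref{moments}, we have $\EE[Y_i\mid\F_i]=R_m(f_i)$ and $\sup_i\EE Y_i^2<\infty$. By telescoping and Theorem \ref{free_energy},
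\[
\avg Y_i=\frac1n\sum_{j=0}^{m-1}\big(\log W_{n+j}-\log W_j\big)\longrightarrow-m\gamma\quad\text{a.s.}
\]
Lemma \ref{lln} completes the proof.
\end{proof}

\section{Asymptotic pure atomicity}\label{sec:atomic}

The two halves of Theorem \ref{thm:atomic} come from combining Proposition \ref{balance} with a lower bound on $R_m$ and an upper bound on $R_1$. Write $a_m:=-\EE\log W_m$, so that $a_m/m\to\gamma$ by Theorem \ref{free_energy}.

\subsection{Proof of pure atomicity at low temperature}
The following inequality is the main step of the paper.

\begin{lemma}\label{key}
For each $m\ge1$ there is $C_m<\infty$ such that, for every probability mass function $f$ and every $\eps>0$,
\[
-R_m(f)\le a_m\|f\|_\eps+C_m\sqrt\eps.
\]
\end{lemma}

\begin{proof}
Let $A:=\{x:f(x)>\eps\}$ and $U:=U_m(f)$. Replace $W_m^x$ by its mean for each $x\notin A$, to obtain
\[
V:=\sum_{x\in A}f(x)W_m^x+\sum_{x\notin A}f(x).
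\]
By concavity, $\log V\ge\sum_{x\in A}f(x)\log W_m^x$, and so
\begin{equation}\label{concave}
\EE\log V\ge-a_m\|f\|_\eps.
\end{equation}
The variables $W_m^x$ and $W_m^y$ are independent when $|x-y|>2m$, and their covariance is always at most $\EE W_m^2$. Since $f\le\eps$ outside $A$,
\[
\EE(V-U)^2=\sum_{x,y\notin A}f(x)f(y)\Cov(W_m^x,W_m^y)\le\eps\,(4m+1)^d\,\EE W_m^2.
\]
Using $\log t\le t-1$, Cauchy--Schwarz and \eqref{moments}, we find
\[
\EE\log V-R_m(f)\le\EE\,\frac{V-U}{U}\le\sqrt{\EE(V-U)^2\;\EE U^{-2}}\le C_m\sqrt\eps,
\]
where $C_m^2:=(4m+1)^d(\EE\xi^2\,\EE\xi^{-2})^m$. Combine this with \eqref{concave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}(a)]
Here $\gamma>0$. Given $c\in(0,1)$, choose $m$ so large that $a_m>0$ and $m\gamma>ca_m$. Then choose $\eps\in(0,1)$ so small that $m\gamma-C_m\sqrt\eps\ge ca_m$. Averaging Lemma \ref{key} over $f_0,\dots,f_{n-1}$ and applying Proposition \ref{balance} gives
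\begin{equation}\label{atoms}
\liminf_{n\to\infty}\avg\|f_i\|_\eps\ge\frac{m\gamma-C_m\sqrt\eps}{a_m}\ge c\quad\text{a.s.}
\end{equation}
If $\eps_i\to0$, then $1\ge\|f_i\|_{\eps_i}\ge\|f_i\|_\eps$ for all large $i$. Letting $c\to1$ along a sequence finishes the proof.
\end{proof}

\subsection{Absence of atoms at high temperature}
The next statement is due to \cite{CH,CSY}, under stronger moment assumptions. We write $\max f$ for $\max_xf(x)$.

\begin{prop}\label{no_atoms}
If $\gamma=0$, then $S_n:=\avg\max f_i\to0$ almost surely.
\end{prop}

\begin{proof}
If $\beta=0$, then $f_i$ is the law of simple random walk at time $i$, and $\max f_i\to0$. So let $\beta>0$, and define
\[
\varphi(t):=-\EE\log(1-t+t\xi),\qquad t\in[0,1].
\]
This function is convex and vanishes at $0$. It is positive on $(0,1]$ by the strict form of Jensen's inequality, and is therefore increasing.

We have $U_1(f)=\sum_yg(y)\xi_{1,y}$, where $g(y):=\sum_xf(x)P(x+\omega_1=y)$. Choose $y$ with $g(y)\ge(\max f)/(2d)$. Jensen's inequality, conditional on $\xi_{1,y}$, gives
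\[
-R_1(f)\ge\varphi(g(y))\ge\varphi\Big(\frac{\max f}{2d}\Big).
\]
By convexity and Proposition \ref{balance},
\[
\varphi\Big(\frac{S_n}{2d}\Big)\le-\avg R_1(f_i)\longrightarrow0\quad\text{a.s.},
\]
which forces $S_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}(b)]
As in \cite{BC}, the sequence is found by Borel--Cantelli. By Proposition \ref{no_atoms}, there are integers $N_1<N_2<\cdots$ with
\[
\PP\Big(\sup_{n\ge N_k}S_n>k^{-2}\Big)\le2^{-k}.
\]
Set $\eps_i:=1/k$ for $N_k\le i<N_{k+1}$, and $\eps_i:=1$ for $i<N_1$. Almost surely, $S_n\le\eps_n^2$ for all large $n$. For any $f$ and $\eps$,
\begin{equation}\label{trivial}
\|f\|_\eps\le\one_{\{\max f>\eps\}}\le\frac{\max f}{\eps}.
\end{equation}
Since $(\eps_i)$ is non-increasing, $\avg\|f_i\|_{\eps_i}\le S_n/\eps_n\to0$ almost surely.
\end{proof}

\section{Geometric localization}\label{sec:geometric}

We first show that one atom has a definite chance of producing a geometrically localized distribution. The law of large numbers then turns this chance into a density.

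\subsection{Amplifying an atom}

\begin{lemma}\label{amplify}
Let $\beta>0$ and $\eps,\delta\in(0,1)$. There are $m\ge1$, $K<\infty$ and $q>0$, depending only on $\eps$, $\delta$, $\mathfrak L$, $\beta$ and $d$, such that
\[
\max f>\eps\quad\Longrightarrow\quad\PP\big(f^{(m)}\in\G_{\delta,K}\big)\ge q.
\]
\end{lemma}

\begin{proof}
Since $\xi$ has mean $1$ and is not constant, there is $b>1$ such that $r:=\PP(\xi\ge b)>0$. Let $m$ be the least integer with $\eps b^m\ge2/\delta$. Take $x$ with $f(x)>\eps$, and consider the cone
\[
\Lambda:=\{(k,y):1\le k\le m,\ |y-x|\le k\}.
\]
Let $H$ be the event that $\xi_{k,y}\ge b$ for all $(k,y)\in\Lambda$. Then $\PP(H)=r^{|\Lambda|}$, and on $H$ we have
\[
U_m(f)\ge f(x)W_m^x\ge\eps b^m\ge2/\delta.
\]
Next let
\[
U':=U_m(f)\sum_{y\,:\,|y-x|>m}f^{(m)}(y)
\]
be the contribution to $U_m(f)$ of the paths that end farther than $m$ from $x$. A path through $(k,y)\in\Lambda$ ends within distance $k+(m-k)=m$ of $x$. So $U'$ depends only on the environment outside $\Lambda$, and is independent of $H$. Also $\EE U'\le1$, whence $\PP(U'<2)\ge1/2$.

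The event $H\cap\{U'<2\}$ thus has probability at least $q:=r^{|\Lambda|}/2$. On this event, the $f^{(m)}$-mass outside the ball of radius $m$ around $x$ is $U'/U_m(f)<\delta$. The lemma follows with $K:=2m$.
\end{proof}

\subsection{Proof of geometric localization with positive density}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
For (a), use \eqref{atoms} with $c=1/2$, together with \eqref{trivial}, to find $\eps=\eps(\mathfrak L,\beta,d)\in(0,1)$ such that
\[
\liminf_{n\to\infty}\avg\one_{\{\max f_i>\eps\}}\ge\frac12\quad\text{a.s.}
\]
Take $m$, $K$ and $q$ from Lemma \ref{amplify}, and let $Y_i:=\one_{\{f_{i+m}\in\G_{\delta,K}\}}$. By \eqref{markov},
\[
\EE[Y_i\mid\F_i]\ge q\,\one_{\{\max f_i>\eps\}}.
\]
Lemma \ref{lln} now gives $\liminf_n\avg Y_i\ge q/2$ almost surely. Shifting the index by $m$ does not change a lower density, so (a) holds with $\theta:=q/2$.

For (b), a set of diameter at most $K$ has at most $(K+1)^d$ points. Hence
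\[
\one_{\{f\in\G_{\delta,K}\}}\le\frac{(K+1)^d}{1-\delta}\,\max f,
\]
and the claim follows from Proposition \ref{no_atoms}.
\end{proof}

\begin{remark}
In this proof $\eps$ does not depend on $\delta$, and $|\Lambda|\le m(2m+1)^d$. So Theorem \ref{thm:geometric}(a) holds with
\[
K\le C\log(2/\delta)\qquad\text{and}\qquad\theta\ge\exp\big(-C\log^{d+1}(2/\delta)\big),
\]
for some $C=C(\mathfrak L,\beta,d)$.
\end{remark}

\section{General reference walks}\label{sec:general}

Bates \cite{B} extended the two theorems to arbitrary reference walks, assuming that $\lambda(\pm t)<\infty$ for some $t>\beta$. Our proof gives this extension too, and allows $t=\beta$.

\begin{thm}
Let $P$ be the law of any random walk on $\Z^d$ that starts at the origin and has i.i.d.\ non-constant increments. Let $\beta>0$, and assume $\lambda(\pm\beta)<\infty$ in place of \eqref{mgf}. Then part (a) of Theorems \ref{thm:atomic} and \ref{thm:geometric} holds if $p(\beta)<\lambda(\beta)$, with $K$ and $\theta$ depending also on $P$. Part (b) of both theorems holds if $p(\beta)=\lambda(\beta)$.
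\end{thm}

\begin{proof}
Theorem \ref{free_energy} is valid for such walks \cite[Proposition 2.1]{B}. Section \ref{sec:blocks} is unchanged, except that \eqref{moments} is available only for $s=\pm1$, which is all that was used there. In Proposition \ref{no_atoms}, replace $1/(2d)$ by $\max_zP(\omega_1=z)$. It remains to adapt two lemmas.

\emph{Lemma \ref{key}.} It is enough to prove the lemma with $C_m\sqrt\eps$ replaced by a quantity that does not depend on $f$ and vanishes as $\eps\to0$, for fixed $m$. Keep the notation $A$, $U$, $V$, so that \eqref{concave} still holds. From $\log(1+t)\le\sqrt t$ and Cauchy--Schwarz,
\[
\EE\log V-R_m(f)\le\EE\sqrt{|V-U|/U}\le\sqrt{\EE|V-U|\;(\EE\xi^{-1})^m}.
\]
For $L>0$, define $\overline W{}^x_m$ like $W_m^x$ but with the weights $\xi_{k,y}\wedge L$. Then $\overline W{}^x_m\le W_m^x$ and $\EE\overline W{}^x_m=\mu_L^m$, where $\mu_L:=\EE(\xi\wedge L)$. Two paths that do not meet have independent weights. So, with $\omega'$ an independent copy of $\omega$,
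\[
\Cov(\overline W{}^x_m,\overline W{}^y_m)\le L^{2m}\sum_{k=1}^mP^{\otimes2}(x+\omega_k=y+\omega_k').
\]
The sum of the right side over $y$ is $mL^{2m}$. Hence $\sum_{x\notin A}f(x)\overline W{}^x_m$ has variance at most $\eps mL^{2m}$, and
\[
\EE|V-U|\le2(1-\mu_L^m)+L^m\sqrt{m\eps}.
\]
Let $\eps\to0$ and then $L\to\infty$.

\emph{Lemma \ref{amplify}.} Take $b$ and $x$ as before, and choose $m$ with $\eps b^m\ge6/\delta$. Choose $\ell$ with $P(\max_{k\le m}|\omega_k|\le\ell)\ge1/2$, and define $H$ using
\[
\Lambda:=\{(k,y):1\le k\le m,\ |y-x|\le\ell\}.
\]
On $H$ we have $U_m(f)\ge\eps b^m/2\ge3/\delta$. Next choose $\ell'$ with
\[
P\Big(\max_{k\le m}|\omega_m-\omega_k|>\ell'\Big)\le\PP(H)/4.
\]
Write the contribution of the paths ending farther than $\ell+\ell'$ from $x$ as $U'+U''$, where $U'$ comes from those that avoid $\Lambda$ and $U''$ from those that visit it. Then $U'$ is independent of $H$, $\EE U'\le1$, and $\EE U''\le\PP(H)/4$. By Markov's inequality,
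\[
\PP\big(H\cap\{U'<2\}\cap\{U''<1\}\big)\ge\frac{\PP(H)}2-\frac{\PP(H)}4=:q.
\]
On this event $(U'+U'')/U_m(f)<\delta$, so $f^{(m)}\in\G_{\delta,K}$ with $K:=2(\ell+\ell')$.
\end{proof}

\section{Open problems}

We close with two questions in the directions proposed in \cite{BC}. Both concern $\beta>\bc$.

\begin{enumerate}
\item Can the Ces\`aro average be removed? Taking expectations in Lemma \ref{key} gives, for every $n$,
\[
a_m\,\EE\|f_n\|_\eps\ge a_{n+m}-a_n-C_m\sqrt\eps.
\]
If $a_{n+1}-a_n\to\gamma$, it follows that $\|f_n\|_{\eps_n}\to1$ in probability whenever $\eps_n\to0$. We do not know whether these increments converge.

\item Can $\theta$ be taken close to $1$ in Theorem \ref{thm:geometric}(a), by taking $K$ large? Lemma \ref{amplify} relies on an atypical environment, so it gives no information about this.
\end{enumerate}

\end{document}
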